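\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\threepartition}{\textsc{3-Partition}}
\newcommand{\OPT}{\mathrm{OPT}}
\let\geq\geqslant
\let\leq\leqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Coins on a Shelf: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Given disks are to be set on a horizontal line, without overlap, so
  that together they occupy as little width as possible.  Alt et al.\
  proved that a greedy algorithm with running time $O(n\log n)$ comes
  within a factor~$4/3$ of the optimum, and that the problem is
  strongly NP-hard when the radii differ by a factor of at most~$36$.
  We give short, self-contained proofs of both theorems.  The
  approximation factor follows from a single induction on pairs of
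  touching disks.  The hardness proof is a counting argument, and it
  lowers the bound on the ratio of the radii from~$36$ to
  $121/9 < 13.5$.
\end{abstract}

\section{Introduction}

Packing disks of different radii is computationally hard even for the
simplest containers, such as a square or a triangle~\cite{demaine}.
Some of this difficulty remains when every disk has just one degree of
freedom.  In the \emph{shelf problem} we are given $n$~disks.  A
\emph{placement} puts each of them above the $x$-axis and tangent to
it, so that their interiors are disjoint.  The two vertical lines that
enclose the placement most tightly are its \emph{walls}, and their
distance is its \emph{span}.  We look for a placement of minimum span.

\subparagraph{Related work.}

The problem was introduced by Alt, Buchin, Chaplick, Cheong,
Kindermann, Knauer, and Stehn~\cite{alt}.  They solve it exactly when
no disk can hide under the others, a special case that we do not
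revisit.  For general instances they prove two theorems: a greedy
algorithm is a $4/3$-approximation, and the problem is strongly
NP-hard for radii within a factor~$36$ of each other.  Their analysis
of the algorithm rests on five inequalities in two or three variables,
a case distinction for the spaces between disks, and a second one for
the spaces at the walls.  Their reduction uses six kinds of disks and
excludes unwanted arrangements one at a time, with three tables listing
22~sequences.  We are not aware of other proofs of either theorem.

D\"urr et al.~\cite{duerr} treat the analogous problem for right
triangles, where they obtain strong NP-hardness and a greedy
$3/2$-approximation.  Klemz et al.~\cite{klemz} prove hardness for
disks that must all touch one central disk.  Falconi~\cite{falconi}
uses the shelf model to study how large such a central disk has to be
for radii $1,\dots,n$.

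\subparagraph{Our results.}

We reprove both general theorems of Alt et al.  The common tool is
their \emph{support interval}, a piece of the shelf that each disk has
to itself.  We recall it in Section~\ref{section:preliminaries}.

In Section~\ref{section:hardness} we prove hardness for radii within a
factor~$121/9$.  As in~\cite{alt}, we reduce from \threepartition, let
a row of large disks divide the shelf into compartments, and plug the
two ends with special disks.  The new step is to use support intervals
here as well, and to choose the disks so that these intervals tile the
shelf exactly.  The instance then becomes a bin packing instance, and
no arrangements need to be enumerated.  (D\"urr et al.\ also apply a
general lower bound to each compartment of their reduction.)

In Section~\ref{section:approximation} we analyze the greedy algorithm
of Alt et al.  We keep their plan, which is to stop at the last disk
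that increases the span and to compare the span with the total length
of the support intervals.  The new step is the inductive statement of
Lemma~\ref{lemma:surplus}, which replaces both case distinctions and
needs only the inequality of arithmetic and geometric means.  It also
shows that their rule for choosing at which end to extend the placement
can be dropped.

The only result we use without proof is the strong NP-completeness of
\threepartition.

\section{Preliminaries}
\label{section:preliminaries}

The \emph{size} of a disk is the square root of its diameter, and disks
$A, B, \dots$ have sizes $a, b, \dots$.  (Alt et al.\ take the square
root of the radius.  Our choice saves a factor~$2$ in the formulas and
does not affect ratios of sizes.)  The point where $A$ meets the axis
is its \emph{footpoint}~$x_A$, and we write $|AB| = |x_A - x_B|$.
Words such as \emph{leftmost} and \emph{between}, applied to disks,
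refer to their footpoints.  Two disks are \emph{neighbors} if no disk
lies between them.

\begin{lemma}
  \label{lemma:distance}
  Disks $A$ and $B$ on the shelf have disjoint interiors if and only if
  $|AB| \geq ab$, and they touch if and only if $|AB| = ab$.
\end{lemma}
\begin{proof}
  The squared distance of the centers is $|AB|^2 + (a^2-b^2)^2/4$, and
  the squared sum of the radii is $(a^2+b^2)^2/4$.  The difference is
  $|AB|^2 - a^2b^2$.
\end{proof}

For a disk~$A$ with $a \geq 1$, the \emph{support interval} is the open
interval of length $2a-1$ centered at~$x_A$.

\begin{lemma}[\cite{alt}]
  \label{lemma:support}
  In a placement of disks of size at least one, the support intervals
  are pairwise disjoint and lie between the walls.
\end{lemma}
\begin{proof}
  From $(a-1)(b-1) \geq 0$ we get
  $|AB| \geq ab \geq (a - \frac12) + (b - \frac12)$.  From
  $(a-1)^2 \geq 0$ we get that $a - \frac12$ is at most the
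  radius~$a^2/2$.
\end{proof}

\section{NP-Hardness}
\label{section:hardness}

\begin{theorem}
  \label{theorem:hardness}
  It is NP-hard to decide whether a given family of disks has a
  placement of span at most a given number~$\delta$.  This holds even
  if the radii and~$\delta$ are integers written in unary and the sizes
  differ by a factor of at most~$11/3$, so that the radii differ by a
  factor of at most~$121/9$.
\end{theorem}

In \threepartition\ we are given positive integers $p_1,\dots,p_{3m}$
and~$T$ with $\sum_i p_i = mT$ and $T/4 < p_i < T/2$.  The question is
whether the~$p_i$ can be split into $m$~triples, each of sum~$T$.  This
problem is NP-complete even for unary
input~\cite[Problem~SP15]{garey}.  From such an instance we build the
following disks.
\begin{center}
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{l|c|c|c}
    kind & number & size & length of support interval \\
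    \hline
    \emph{frame disks} & $m+1$ & $f = \frac{11}{3}$ & $2f-1$ \\
    \emph{unit disks} & $4m+4$ & $1$ & $1$ \\
    \emph{end disks} & $2$ & $1 + \frac{5}{18}$ & $1 + \frac59$ \\
    \emph{partition disks} & one for each $p_i$
      & $1 + \frac{p_i}{18T}$ & $1 + \frac{p_i}{9T}$
  \end{tabular}
\end{center}
We set $\delta = (m+1)f^2$.  Multiplying all sizes by~$36T$, and
$\delta$ by~$(36T)^2$, gives an equivalent instance whose radii and
span bound are integers of magnitude $O(mT^2)$.  We continue with the
unscaled numbers.

The frame disks have diameter~$f^2$, so there is only one way to fit
them over the interval~$[0,\delta]$: in a row, each touching the next.
Their support intervals leave $m+2$ pieces of~$[0,\delta]$ uncovered,
namely $m$~\emph{inner bins} and two \emph{end bins}, of lengths
\[
  f^2 - (2f-1) = 7 + \tfrac19
  \qquad\text{and}\qquad
  \tfrac12 f^2 - (f - \tfrac12) = 3 + \tfrac59,
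\]
respectively.

\subparagraph{From a placement to a partition.}

Suppose that all disks fit over~$[0,\delta]$.  By
Lemma~\ref{lemma:support}, the support intervals of the $7m+6$ disks
outside the frame are packed disjointly into the bins.  Each has length
at least one, so an inner bin holds at most seven and an end bin at
most three.  Since there are $7m+6$ of them, every bin holds exactly
that many.  Hence the amounts by which their lengths exceed one add up
to at most~$\frac19$ in an inner bin, and to at most~$\frac59$ in an
end bin.

An end disk has excess~$\frac59$.  So each end bin contains one end
disk and no partition disk.  The partition disks are therefore
distributed over the $m$~inner bins, and in each of them
$\sum p_i/(9T) \leq \frac19$, that is, $\sum p_i \leq T$.  As the total
is~$mT$, all these sums equal~$T$.  Each has three terms, because
$T/4 < p_i < T/2$.

\subparagraph{From a partition to a placement.}

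Suppose that the triples exist.  Set up the frame disks, and fill the
bins with support intervals, laid end to end in the order
\[
  U,\,E,\,U \quad\text{in an end bin,}
  \qquad
  U,\,X,\,U,\,Y,\,U,\,Z,\,U \quad\text{in an inner bin.}
\]
Here $U$ stands for a unit disk, $E$ for an end disk, and $X,Y,Z$ for
the partition disks of one triple.  This uses all disks and fills every
bin exactly.

We check the condition of Lemma~\ref{lemma:distance} for two disks $A$
and~$B$ that are not both frame disks.  If one of them is a unit disk,
then $|AB| \geq a+b-1 = ab$.  Otherwise the support interval of a unit
disk separates theirs, so $|AB| \geq a+b$.  This is at least~$ab$,
since $(a-1)(b-1) \leq \frac83\cdot\frac5{18} < 1$.

Finally, no disk sticks out of~$[0,\delta]$.  This is clear for frame
disks, and a unit disk is exactly as wide as its support interval.  Any
other disk~$A$ has $a < 2$ and has a unit disk on each side, so $x_A$
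is at distance at least $a + \frac12 > a^2/2$ from $0$ and
from~$\delta$.  Theorem~\ref{theorem:hardness} follows.

\section{The Greedy $4/3$-Approximation}
\label{section:approximation}

The \emph{greedy algorithm} handles the disks $D_1,\dots,D_n$ in order
of non-increasing size.  It puts $D_1$ anywhere, and each later
disk~$D$ according to the following rules.
\begin{enumerate}
\item If two neighbors $A$ and $B$ satisfy $|AB| \geq d(a+b)$, then $D$
  goes between them and touches the smaller one (either one if $a=b$).
\item If there is no such pair, then $D$ touches the leftmost disk from
  the left or the rightmost disk from the right.  If one of these two
  positions leaves the span unchanged, such a position is taken.
\end{enumerate}
All remaining choices are arbitrary.  In particular this covers the
algorithm of Alt et al., which takes the side of the larger outermost
disk when both positions increase the span.

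By Lemma~\ref{lemma:distance}, the new disk~$D$ does not overlap its
neighbors.  Nor does it overlap a disk~$C$ beyond a neighbor~$A$, since
$|CD| \geq |CA| \geq ca \geq cd$.  Rule~1 never increases the span,
because $D$ lies between two disks that are at least as large.  For the
implementation we keep the two walls, the sequence of disks, and a heap
of the pairs of neighbors with key $|AB|/(a+b)$.  Each disk causes a
constant number of heap operations, so the running time is $O(n\log n)$
in the real RAM model.

To bound the approximation factor, we discard all disks that come after
the last one that increases the span.  The computed span stays the
same, and the optimal span~$\OPT$ does not grow.  One disk, or two
touching disks, are placed optimally, so we may assume $n \geq 3$.  We
scale so that $d_n = 1$.

From now on, let $\mathcal P$ be the placement of $D_1,\dots,D_{n-1}$
built by the algorithm.  Since $D_n$ increases the span, Rule~1 does
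not apply to it, which means that
\begin{equation}
  \label{eq:full}
  |AB| < a+b \qquad\text{for all neighbors $A,B$ in~$\mathcal P$.}
\end{equation}

For disks $A$ and $B$ of~$\mathcal P$, let $s(A,B)$ be the length of
the part of the segment between $x_A$ and~$x_B$ that is covered by the
support intervals of~$\mathcal P$.  We define the \emph{surplus}
\[
  \sigma(A,B) = 4\,s(A,B) - 3\,|AB| .
\]
It is non-negative when at least three quarters of the segment are
covered, and it is additive: $\sigma(A,B) = \sigma(A,C) + \sigma(C,B)$
if $C$ lies between $A$ and~$B$.  For neighbors,
Lemma~\ref{lemma:support} gives $s(A,B) = a+b-1$, and
so~\eqref{eq:full} implies
\begin{equation}
  \label{eq:neighbors}
  \sigma(A,B) > a+b-4
  \qquad\text{for all neighbors $A,B$ in~$\mathcal P$.}
\end{equation}
The surplus of two neighbors can be negative when one of them is small.
The next lemma says that a small disk makes up for this on a side where
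it touches another disk.

\begin{lemma}
  \label{lemma:surplus}
  If two disks $A$ and $B$ of~$\mathcal P$ touch and $a \geq b$, then
  $\sigma(A,B) \geq \max\{0,\; 3-2b\}$.
\end{lemma}
\begin{proof}
  The proof is by induction on the number of disks between $A$ and~$B$.

  Suppose first that there is none, and put $\alpha = a-1$ and
  $\beta = b-1$.  By~\eqref{eq:full} we have $ab < a+b$, that is,
  $0 \leq \alpha\beta < 1$.  The surplus is
  \[
    \sigma(A,B) = 4(a+b-1) - 3ab = 1 + \alpha + \beta - 3\alpha\beta .
  \]
  The inequality of arithmetic and geometric means gives
  \[
    1+\alpha+\beta \geq 3\sqrt[3]{\alpha\beta} \geq 3\alpha\beta
    \qquad\text{and}\qquad
    \alpha + 3\beta \geq 2\sqrt{3\alpha\beta} \geq 3\alpha\beta .
  \]
  The first of these says $\sigma(A,B) \geq 0$, and the second says
  $\sigma(A,B) \geq 1-2\beta = 3-2b$.

  Now suppose that there are disks between $A$ and~$B$.  Each such
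  disk~$C$ satisfies $ac + cb \leq |AB| = ab$, and therefore
  \begin{equation}
    \label{eq:between}
    c < b \qquad\text{and}\qquad
    4c \leq \frac{4ab}{a+b} \leq a+b .
  \end{equation}
  In particular, all of them were placed after $A$ and~$B$, by Rule~1.
  Let $B_0 = B$, and as long as $A$ and $B_i$ are not neighbors
  in~$\mathcal P$, let $B_{i+1}$ be the first disk that was placed
  between them.  By Rule~1, $B_{i+1}$ touches~$B_i$.  (If $a = b$, we
  name $A$ and $B$ so that $B_1$ touches~$B$.)  We arrive at a
  neighbor $C = B_k$ of~$A$, with $k \geq 1$, and
  \[
    \sigma(A,B) = \sigma(A,C) + \sigma(B_k,B_{k-1}) + \dots
    + \sigma(B_1,B_0).
  \]
  The first term exceeds $a+c-4$ by~\eqref{eq:neighbors}.  By
  induction, the second is at least $3-2c$ and all further terms are
  non-negative.  Thus
  \[
    \sigma(A,B) \geq a-c-1 .
  \]
  It remains to apply~\eqref{eq:between} and $c \geq 1$.  From
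  $a \geq (a+b)/2 \geq 2c \geq c+1$ we get $a-c-1 \geq 0$.  From
  $c < b$ and $a+b \geq 4$ we get $a-c-1 \geq a-b-1 \geq 3-2b$.
\end{proof}

Let $A$ and $Z$ now be the leftmost and the rightmost disk
of~$\mathcal P$.  They are distinct, as $n \geq 3$.  The disk~$D_1$ and
the disks of~$\mathcal P$ placed by Rule~2 form a chain from $A$ to~$Z$
in which each disk touches the next.  By Lemma~\ref{lemma:surplus},
every link of this chain has non-negative surplus, and the link that
contains the smaller of $A$ and~$Z$ has surplus at least
$3 - 2\min\{a,z\}$.  Hence
\begin{equation}
  \label{eq:chain}
  \sigma(A,Z) \geq 3-a-z .
\end{equation}

The two positions that Rule~2 offers to~$D_n$ reach out to
$x_A - a - \frac12$ and to $x_Z + z + \frac12$.  Both increase the
span, so $\mathcal P$ lies between these two coordinates, and so does
the final placement.  Its span~$W$ therefore satisfies
\[
  W \leq |AZ| + a + z + 1 .
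\]
On the other hand, by Lemma~\ref{lemma:support}, $\OPT$ is at least the
total length of all $n$~support intervals.  Those of~$\mathcal P$
contribute $s(A,Z) + (a-\frac12) + (z-\frac12)$, and that of~$D_n$
contributes one, so
\[
  \OPT \geq s(A,Z) + a + z .
\]
Together with~\eqref{eq:chain}, these two bounds give
\[
  4\,\OPT - 3W \;\geq\; \sigma(A,Z) + a + z - 3 \;\geq\; 0 ,
\]
and we have shown the following.

\begin{theorem}
  \label{theorem:greedy}
  For any $n$ disks, the greedy algorithm finds in $O(n\log n)$ time a
  placement whose span is at most $4/3$ times the minimum.
\end{theorem}

\section{Conclusions}

Support intervals account for both the hardness of the shelf problem
and the performance of the greedy algorithm.  They cannot by themselves
certify a factor below~$4/3$: for many disks of size just under two and
one disk of size one, their total length is only about three quarters
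of the optimal span.  A better guarantee will need a further lower
bound.

Alt et al.\ solve the problem exactly when the radii differ by a factor
less than~$4$, and Theorem~\ref{theorem:hardness} gives hardness at the
factor~$121/9$.  We do not know where between these two values the
problem becomes hard.

\end{document}
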